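# Exact critical randomness and scaling function of the string order in the random-field $S=1$ $XXZ$ chain

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground state of the $S=1$ $XXZ$ chain in a random longitudinal field of strength $\Delta$ is studied analytically. An exact-diagonalization study placed the disappearance of the transverse string order at $\Delta_{\rm c}=0.49\pm0.15$, with the exponent $\nu=3.4\pm2.2$. We prove that $\Delta_{\rm c}=0$ for this order parameter. For every anisotropy $-1<\lambda\le1$, the averaged string correlation at distance $r$ is at most $Ce^{-c\Delta^2r}$, and no gap is assumed. At the Heisenberg point, we use the recently proved Haldane gap to solve the finite-size scaling limit. The correlation is its clean value times $e^{-2\chi\Delta^2r}$, where $\chi$ is a local fidelity susceptibility, so that $\nu=2$. Given the string order of the clean chain, the scaling function of the Binder parameter follows in closed form. We also confine the $XY$ phase by an explicit inequality, which proves that the critical randomness is zero at the ferromagnetic point.

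## 1 Introduction

A quantum magnet without local order may still have a hidden one. The standard example is the Haldane phase of the $S=1$ chain [1], with its string order [2]. Such an order depends on a symmetry. A random field breaks the symmetry in each sample and restores it only on average, so its effect on the order has to be examined separately from its effect on the gap.

We consider the ring
$$
{\cal H}(h)=\sum_{i=1}^L\left(-K_i+\lambda S^z_iS^z_{i+1}+h_iS^z_i\right),\qquad K_i=-(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}),\tag{1}
$$
with $S=1$, even $L$ and $|\lambda|\le1$. The fields $h_i$ are independent and uniform on $[-W,W]$, where $W=\sqrt3\Delta$. Their average is written $[\ ]_{\rm av}$. The string variables and the Binder parameter are
$$
\sigma_i=S^x_i\,e^{{\rm i}\pi\sum_{k<i}S^x_k},\qquad M=\sum_{i=1}^L\sigma_i,\qquad U=1-\frac{\langle M^4\rangle}{3\langle M^2\rangle^2}.\tag{2}
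$$

Nishiyama [3] diagonalized this model in the sector $\sum_iS_i^z=0$. At $\lambda=1$ he fitted $U$ to a function of $(\Delta-\Delta_{\rm c})L^{1/\nu}$ and obtained the estimates quoted in the abstract. For $\lambda\le0$ he located the loss of the spin stiffness. At $\lambda=-1$ this fit gave $\Delta_{\rm c}=-0.13\pm0.10$, from which he suspected the value zero.

Here we show that the string transition of [3] is a finite-size crossover at $\Delta\sim L^{-1/2}$, and we compute this crossover. We also prove the suspected value at $\lambda=-1$.

Section 2 reviews earlier work and states the facts that we use. Section 3 contains three theorems with their proofs, and Section 4 discusses their scope. Three supporting lemmas are proved in Appendix A.

## 2 Review — string order without its symmetry, and the tools used below

String order is expected to be fragile. For translation-invariant matrix product states, Pérez-García *et al.* [4] proved that it requires the corresponding symmetry. Anfuso and Rosch [5] found that weak interchain coupling destroys it. Closest to our problem, Ma and Wang [6] argued that the string of a symmetry which holds only on average should decay exponentially, and illustrated this in a disordered cluster chain. The random-field $S=1$ chain has also been treated by bosonization [7], and symmetry-preserving disorder has been treated numerically [8].

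The qualitative decay is thus anticipated. To our knowledge it has not been proved for the model (1), and the scaling limit has not been determined. The difficulty is that the random field is an extensive perturbation, and the disordered chain need not be gapped.

For the $XY$ phase, the $S=1/2$ phase diagram is known from bosonization and numerics [9]. The destruction of one-dimensional stiffness by rare weak links is an established physical mechanism [10]. Section 3.3 implements it rigorously for (1).

Rotating the odd spins by $\pi$ about $z$ makes the off-diagonal elements of (1) nonpositive. By the Perron–Frobenius theorem, each sector of $\sum_iS^z_i$ then has a unique lowest state, with positive components. We call it a *sector ground state*. We write $E(h)$ for the lowest energy over all sectors.

**Lemma 1.** *Every sector ground state of ${\cal H}(h)$ is an absolute ground state of ${\cal H}(h+\mu)$ for some uniform field $\mu$ with $|\mu|\le W+4$.*

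The following two published inputs are used only in Section 3.2, where $\lambda=1$.

- **Gap** [11]. There is $\gamma>0$ such that, for every even $L\ge60$, ${\cal H}(0)$ has a unique ground state $\psi_0$ and a gap at least $\gamma$.
- **Locality** [12]. Under ${\cal H}(0)$, a local operator evolved for a real time $t$ is within $Ce^{-c(d-v|t|)}$ of an operator supported within distance $d$ of its original support. In $\psi_0$, the connected correlation of two operators of norm one is at most $Ce^{-cd}$ times the product of their support sizes, where $d$ is the distance between the supports.

We also need the Lee–Yang theorem of Asano and of Suzuki and Fisher [13] for time-dependent fields. Put $V(g)=\sum_ig_iS^z_i$ and $\Omega={\cal H}(0)-E(0)$. For a piecewise constant field $g(t)$ on a time circle of length $\beta$, define
$$
Z(g)={\rm Tr}\ {\rm T}\exp\left(-\int_0^\beta[\Omega+V(g(t))]\,dt\right).\tag{3}
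$$

**Lemma 2.** *If $\lambda=1$ and $(-1)^ig_i(t)\ge0$, all zeros of $z\mapsto Z(zg)$ are purely imaginary.*

Constants $c,C>0$ may change from line to line. They never depend on $L$ or on the sample.

## 3 Analytical results

### 3.1 Random-field-driven destruction of the string order

**Theorem 1.** *Fix $-1<\lambda\le1$ and $\Delta_1>0$. There are $c,C>0$ such that, for all $0<\Delta\le\Delta_1$, all even $L$ and all $i<j$,*
$$
\left[\max|\langle\sigma_i\sigma_j\rangle|\right]_{\rm av}\le Ce^{-c\Delta^2(j-i)},\tag{4}
$$
*where the maximum is over the sector ground states. In particular, $[\max\langle M^2\rangle]_{\rm av}/L^2\le C/(L\Delta^2)$.*

*Proof.* Let $\psi$ be a sector ground state, and take $\mu$ from Lemma 1. Put
$$
I=\{i+1,\dots,j-1\},\quad n=|I|,\quad U_I=e^{{\rm i}\pi\sum_IS^x_k},\quad V=\sum_{k\in I}(h_k+\mu)S^z_k .
$$
Let ${\cal H}'={\cal H}(h+\mu)-V$. Denote the ground energies of ${\cal H}'+V$ and ${\cal H}'$ by $E$ and $E'$.

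We have $\sigma_i\sigma_j=-S^x_iU_IS^x_j$ and $e^{tV}U_Ie^{tV}=U_I$. Hence
$$
|\langle\sigma_i\sigma_j\rangle|\le\|e^{tV}\psi\|^2 .\tag{5}
$$

*Bounding the norm by an energy gain.* Let $0\le t\le1$, and let $\langle\ \rangle_t$ be the expectation in the normalized vector $e^{tV}\psi$. This vector is an eigenvector of $e^{tV}({\cal H}'+V)e^{-tV}$ with eigenvalue $E$.

The Hermitian part of that operator is ${\cal H}'+V$ with each $K_k$ multiplied by $\cosh t(v_k-v_{k+1})$, where $v_k$ is the coefficient of $S_k^z$ in $V$. Inside $I$ the difference is at most $2W$, and on the two boundary bonds it is bounded. Therefore
$$
\langle{\cal H}'+V\rangle_t\le E+Ct^2W^2n+C .
$$
Now $\langle{\cal H}'\rangle_t\ge E'$ and $\frac{d}{dt}\ln\|e^{tV}\psi\|^2=2\langle V\rangle_t$. Integration gives
$$
\ln\|e^{tV}\psi\|^2\le-2t(E'-E)+Ct^3W^2n+C.\tag{6}
$$

*The gain is extensive.* Let $\phi$ be a ground state of ${\cal H}'$. Divide $I$ into windows of $\ell$ sites, each followed by one unused site, and put $\tau=\min(1+\lambda,1/3)$.

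There is a trial state with energy at most $-|\lambda|-\tau$ per field-free bond. For $\lambda\le0$, take the Néel state along $x$. For $\lambda\ge0$, take the valence-bond-solid state [14], whose bond energy is $-(8+4\lambda)/9$.

Substitute this state for $\phi$ in one window. Each bond has norm less than $3$, so the two boundary bonds change by at most $12$ in total. Minimality of $\phi$ then gives
$$
\sum_{\rm window}\langle K_k\rangle_\phi\ge(\ell-1)\tau-12 .
$$
Fix $\ell\ge1+24/\tau$. Every window then contains a bond $k$ with $\langle K_k\rangle_\phi\ge\tau/2$.

On this bond apply $e^{-{\rm i}\theta J_k}$, where $J_k=S^y_kS^x_{k+1}-S^x_kS^y_{k+1}$. We have
$$
{\rm i}[J_k,V]=(h_k-h_{k+1})K_k,\qquad\langle[J_k,{\cal H}']\rangle_\phi=0 .
$$
The expectation of ${\cal H}'\pm V$ thus changes by at most $\pm\theta(h_k-h_{k+1})\langle K_k\rangle_\phi+C\theta^2$.

We optimize $\theta$ in every window. The changes add, since no term of the Hamiltonian touches two windows. Let $Y_w$ be the minimum of $(h_k-h_{k+1})^2$ over the bonds of window $w$. The ground energies $E_\pm$ of ${\cal H}'\pm V$ satisfy
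$$
E_\pm\le E'\pm\langle V\rangle_\phi-c\sum_wY_w .
$$
Conjugation by $U_I$ maps ${\cal H}'+V$ to ${\cal H}'-V$, apart from two bonds. Hence $E=E_+\le E_-+12$, and adding the two inequalities yields
$$
E'-E\ge c\sum_wY_w-6.\tag{7}
$$

*Averaging.* The bound obtained from (5)–(7) does not involve $\mu$, so it covers all sectors at once. The variables $Y_w/W^2$ are independent, with a fixed law on $[0,4]$ of positive mean. The left side of (4) is therefore at most $C\exp[-(ct-Ct^3)W^2n]$. A small fixed $t$ proves (4), and summing over $i,j$ proves the last assertion. ∎

### 3.2 Finite-size scaling at the isotropic point

Now let $\lambda=1$. Uniqueness and rotation symmetry give $\langle S^z_i\rangle_0=0$, where $\langle\ \rangle_0$ refers to $\psi_0$. We may therefore define
$$
\varphi(g)=\Omega^{-1}V(g)\psi_0,\qquad P(g)=\langle V(g)\psi_0,\varphi(g)\rangle,\qquad\chi_L=\|\Omega^{-1}S^z_1\psi_0\|^2 .
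$$
The double commutator gives
$$
\langle V(g)\Omega V(g)\rangle_0=\tfrac12\sum_i(g_i-g_{i+1})^2\langle K_i\rangle_0 .
$$
Together with the gap, this shows
$$
P(g)\le C\sum_ig_i^2,\qquad\|\varphi(g)\|^2\le C\sum_ig_i^2 .\tag{8}
$$
The vector $S_1^z\psi_0$ has squared norm $2/3$ and mean excitation energy at most $2$. Jensen's inequality and the gap give $1/6\le\chi_L\le2/(3\gamma^2)$.

**Theorem 2.** *Let $\lambda=1$ and $L\to\infty$ with $L\Delta^2$ bounded. For large $L$, every sample has a unique ground state $\psi_h$, which lies in the sector $\sum_iS^z_i=0$. With $\xi^{-1}=2\chi_L\Delta^2$,*
$$
\langle\sigma_i\sigma_j\rangle_h=\langle\sigma_i\sigma_j\rangle_0\,e^{-(j-i)/\xi}+o(1),\tag{9}
$$
$$
\langle\sigma_i\sigma_j\sigma_k\sigma_l\rangle_h=\langle\sigma_i\sigma_j\sigma_k\sigma_l\rangle_0\,e^{-(j-i+l-k)/\xi}+o(1)\tag{10}
$$
*for $i<j<k<l$. The string correlation along $z$ keeps its clean value up to $o(1)$. The errors tend to zero in disorder mean, uniformly in the sites.*

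In this regime the perturbation has norm of order $\sqrt L$, much larger than the gap. We first show that the response is nevertheless Gaussian. Put $\beta_0=L^{3/2}$.

**Lemma 3.** *Let $n\le6$ and $\beta_0\le\beta\le2\beta_0$. Consider the connected time-ordered function of $n$ operators $S^z$ in the clean Gibbs state. Up to $O(e^{-L})$, it equals the ground-state function obtained by cutting the time circle in its longest empty arc. The latter is at most $Ce^{-cD}$ in modulus, where $D$ is the space-time diameter of the $n$ points.*

**Proposition.** *Uniformly for deterministic fields $h,h'$ with entries $O(L^{-1/2})$, the ground state is unique for large $L$ and lies in the zero sector. With the Perron–Frobenius choice of signs,*
$$
E(h)=E(0)-P(h)+o(1),\qquad\langle\psi_h,\psi_{h'}\rangle=e^{-\|\varphi(h-h')\|^2/2}+o(1).\tag{11}
$$
*For fixed $T>0$ and $a_h=\langle\psi_h,\psi_0\rangle$,*
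$$
\|e^{-T({\cal H}(h)-E(h))}\psi_0-a_h\psi_h\|\le Ce^{-\gamma T}+o(1).\tag{12}
$$

*Proof.* Expand $\ln[Z(zg)/Z(0)]=\sum_n\kappa_n(g)z^n$ near $z=0$. Odd coefficients vanish by spin-flip symmetry. Lemma 3 gives $|\kappa_6(g)|\le C\beta L\|g\|_\infty^6$.

*All higher orders are controlled by the sixth.* Suppose first that $(-1)^ig_i(t)\ge0$. The function $Z(zg)$ is even and of exponential type. By Lemma 2 and Hadamard factorization,
$$
Z(zg)=Z(0)\prod_k(1+z^2/t_k^2)
$$
with real $t_k$. As in Newman's inequalities [15], for $m\ge3$,
$$
|\kappa_{2m}|=\frac1m\sum_kt_k^{-2m}\le\Big(\sum_kt_k^{-6}\Big)^{m/3}=(3|\kappa_6|)^{m/3}.
$$
Thus $|\kappa_n(g)|\le(\varrho\|g\|_\infty)^n$ for $n\ge6$, where $\varrho=C(\beta L)^{1/6}$.

The random field does not have the required signs. For arbitrary $g$, put $\hat g_i=(-1)^i|g_i|$. The field $\hat g+ug$ has the required signs for all $u\in[-1,1]$. The polynomial $u\mapsto\kappa_n(\hat g+ug)$ has degree at most $n$, and its coefficient of $u^n$ is $\kappa_n(g)$. By Chebyshev's theorem, this coefficient is at most $2^{n-1}$ times the maximum modulus on $[-1,1]$. Hence, for all $g$,
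$$
|\kappa_n(g)|\le(4\varrho\|g\|_\infty)^n\qquad(n\ge6).
$$
In our regime $\varrho\|g\|_\infty=O(L^{-1/12})$. The series therefore converges at $z=1$, and the terms with $n\ge6$ sum to $o(1)$. The gap also gives $Z(0)=1+O(3^Le^{-\gamma\beta})$.

*The second and fourth orders.* Let $g$ equal $h$ for a time $\beta_1$ and $h'$ for the remaining time $\beta_2$. Put $T=\min(\beta_1,\beta_2)$ and $\varphi=\varphi(h-h')$.

The two-point function has the spectral form $e^{-\omega|t-t'|}$ with $\omega\ge\gamma$. Integrating it gives
$$
\kappa_2=\beta_1P(h)+\beta_2P(h')-\langle\varphi,(1-e^{-T\Omega})\varphi\rangle+o(1).
$$
Let $k_4(h)$ be the fourth-order coefficient per unit time for a static field in the ground state. By Lemma 3, $k_4(h)=O(L\|h\|_\infty^4)=O(1/L)$. The same lemma shows that configurations straddling one of the two switching times contribute $O(L\|g\|_\infty^4)$. Therefore
$$
\kappa_4=\beta_1k_4(h)+\beta_2k_4(h')+o(1).
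$$

Write $e(h)=P(h)+k_4(h)$ and $A_h={\cal H}(h)-E(0)+e(h)$. We have proved that
$$
\ln{\rm Tr}\left(e^{-\beta_1A_h}e^{-\beta_2A_{h'}}\right)=-\langle\varphi,(1-e^{-T\Omega})\varphi\rangle+o(1)\tag{13}
$$
whenever $\beta_0\le\beta_1+\beta_2\le2\beta_0$.

*Three uses of (13).* For $h=h'$, both ${\rm Tr}\,e^{-\beta_0A_h}$ and ${\rm Tr}\,e^{-2\beta_0A_h}$ tend to $1$. So one eigenvalue of $e^{-\beta_0A_h}$ tends to $1$, and the sum of the others tends to $0$. This proves uniqueness and the energy formula. It also shows that $e^{-\beta_0A_h}$ is within $o(1)$ of $|\psi_h\rangle\langle\psi_h|$ in trace norm.

For $\beta_1=\beta_2=\beta_0$, we obtain the square of the overlap in (11). By (8), $|a_h|\ge c$, so $\psi_h$ is in the sector of $\psi_0$, which is the zero sector. All overlaps are then positive.

Finally, take $h'=0$, $\beta_2=\beta_0$ and $\beta_1=2T$ with $T$ fixed. The square of the left side of (12) equals
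$$
e^{-\|\varphi(h)\|^2}\left(e^{\langle\varphi(h),e^{-2T\Omega}\varphi(h)\rangle}-1\right)+o(1),
$$
which is at most $Ce^{-2\gamma T}+o(1)$. ∎

*Proof of Theorem 2.* The operators in (9) and (10) have the form $X=BU_I$. Here $I$ consists of at most two intervals, and $B$ is, up to sign, a product of at most four spin operators. Let $\tilde h$ be $h$ with its sign reversed on $I$.

Suppose first that
$$
P(h)-P(\tilde h)\to0,\qquad\|\varphi(h)\|^2-\|\varphi(\tilde h)\|^2\to0.\tag{14}
$$
By (11), $E(h)-E(\tilde h)\to0$ and $a_h-a_{\tilde h}\to0$. We claim that
$$
\langle X\rangle_h=\langle X\rangle_0\,\langle\psi_h,\psi_{\tilde h}\rangle+o(1).\tag{15}
$$

*The string exchanges $h$ and $\tilde h$.* Write $X(t)=e^{{\rm i}t\Omega}Xe^{-{\rm i}t\Omega}$, and similarly for other operators. The operator $\partial=U_I\Omega U_I-\Omega$ lives on at most four bonds. We have $X(t)=B(t)R(t)U_I$, where $R(t)=e^{{\rm i}t\Omega}e^{-{\rm i}t(\Omega+\partial)}$ is generated by $\partial(s)$.

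Locality gives $\|[V(\tilde h),O(s)]\|\le CW(1+|s|)$ for $O=B,\partial$. Since $U_IV(h)=V(\tilde h)U_I$, it follows that
$$
\|V(\tilde h)X(t)-X(t)V(h)\|\le CW(1+|t|)^2 .\tag{16}
$$
Duhamel's formula now gives, locally uniformly in $t$,
$$
X(t)=e^{{\rm i}t{\cal H}(\tilde h)}Xe^{-{\rm i}t{\cal H}(h)}+o(1).\tag{17}
$$
The same holds with $h$ and $\tilde h$ interchanged.

*Time averaging does not change the expectation.* The functions $F_L(t)=\langle X(t)\rangle_h$ are uniformly bounded and uniformly Lipschitz, because $\|[\Omega,X]\|\le C$. By the two versions of (17), $F_L(t)$ is within $o(1)$ of each of
$$
\langle\psi_h,e^{{\rm i}t({\cal H}(\tilde h)-E(\tilde h))}X\psi_h\rangle,\qquad\langle\psi_h,Xe^{-{\rm i}t({\cal H}(\tilde h)-E(\tilde h))}\psi_h\rangle .
$$
The first contains only nonnegative frequencies, and the second only nonpositive ones. Any locally uniform limit of $F_L$ is therefore bounded and has Fourier support at zero, so it is constant.

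Consequently, for fixed $T_1$ and $\bar X=T_1^{-1}\int_0^{T_1}X(t)\,dt$,
$$
\langle X\rangle_h=\langle\bar X\rangle_h+o(1).
$$

*Evaluating the average.* We have $\|[\Omega,\bar X]\|\le2/T_1$. The gap gives $\bar X\psi_0=\langle X\rangle_0\psi_0+O(1/T_1)$. By (16) and Duhamel's formula,
$$
\|e^{-T({\cal H}(\tilde h)-E(\tilde h))}\bar X-\bar Xe^{-T({\cal H}(h)-E(h))}\|\le2T/T_1+o(1).
$$
Apply this operator to $\psi_0$ and use (12):
$$
a_h\bar X\psi_h=a_{\tilde h}\langle X\rangle_0\psi_{\tilde h}+O\!\left(e^{-\gamma T}+\frac{1+T}{T_1}\right)+o(1).
$$
Take the scalar product with $\psi_h$. Letting $L$, then $T_1$, then $T$ tend to infinity proves (15).

*The randomness.* By (8), $P$ and $\|\varphi\|^2$ are quadratic forms whose matrices have bounded operator norm. Evaluated on $h$, $\tilde h$ or $h-\tilde h$, they therefore have variance $O(LW^4)=o(1)$.

Since $h$ and $\tilde h$ have the same law, (14) holds in probability. Moreover,
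$$
\|\varphi(h-\tilde h)\|^2=4\chi_L\Delta^2|I|+o(1)
$$
in probability. Inserting this into (11) and (15) proves (9) and (10). All estimates are uniform in $I$, and boundedness gives convergence in mean.

For the string along $z$, the same argument applies with $U_I$ a rotation about $z$ and $\tilde h=h$. ∎

Equations (9) and (10) are unconditional. To normalize $M$, we use the accepted string order of the clean chain, whose numerical value is $s\approx0.374$ [16].

**Corollary.** *Assume that $\langle\sigma_i\sigma_j\rangle_0\to s>0$ when the ring distance of $i$ and $j$ is a fixed positive fraction of $L$, or larger. If $2\chi_L\Delta^2L\to y\in(0,\infty)$, then in probability*
$$
\frac{\langle M^2\rangle}{L^2}\to\frac{2s\,(y-1+e^{-y})}{y^2},\qquad U\to1-\frac{y^2-4y+6-2(y+3)e^{-y}}{(y-1+e^{-y})^2}.\tag{18}
$$

*Proof.* Clustering gives $\langle\sigma_i\sigma_j\sigma_k\sigma_l\rangle_0\to s^2$ for macroscopically separated sites. The sums of (9) and (10) become Riemann integrals. The second moment gives the first formula, and
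$$
\frac{\langle M^4\rangle}{s^2L^4}\to24\!\!\int\limits_{0<u_1<\dots<u_4<1}\!\!e^{-y(u_2-u_1+u_4-u_3)}\,d^4u=\frac{12\left[y^2-4y+6-2(y+3)e^{-y}\right]}{y^4}.
$$
Substitution into (2) gives the second formula. ∎

The limit of $U$ tends to $2/3$ as $y\to0$ and behaves as $2/y$ for large $y$. It is the scaling function of the open classical Ising chain near zero temperature.

### 3.3 Random-field-driven loss of stiffness

Twist one bond by an angle $\theta$. The stiffness $\rho_{\rm s}$ of a sector is $L$ times the second derivative of its lowest energy at $\theta=0$. It is nonnegative by the Perron–Frobenius structure.

**Theorem 3.** *Put $\epsilon=2(1+\lambda)$, and suppose that*
$$
\sqrt3\,\Delta>\epsilon+2\sqrt\epsilon.\tag{19}
$$
*Then $[\max\rho_{\rm s}]_{\rm av}\le CL^{-\eta}$ for some $C,\eta>0$ depending on $\lambda$ and $\Delta$, the maximum being over all sectors. At $\lambda=-1$ this holds for every $\Delta>0$.*

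*Proof.* A gauge transformation moves the twist to any bond. Using the untwisted real ground state as a trial state, as in Leggett's bound [17], gives
$$
\rho_{\rm s}\le L\min_i\langle K_i\rangle.\tag{20}
$$
We shall find a bond with $\langle K_i\rangle\le CL^{-1-\eta}$.

*A bond inequality.* Let $n_i=1-S^z_i$. Represent each spin by two spins $1/2$, with down-spin occupation numbers $m$. If $p,q>0$ and $pq\ge b^2\ge1$, then
$$
\pm b(s^+s'^-+s^-s'^+)\le p\,m(1-m')+q\,m'(1-m).
$$
Summing over the four pairs on a bond gives
$$
bK_i\le pn_i+qn_{i+1}-\tfrac12(p+q)n_in_{i+1}.
$$
As $(p+q)/2\ge1\ge-\lambda$, we obtain
$$
-bK_i+\lambda n_in_{i+1}+pn_i+qn_{i+1}\ge0.\tag{21}
$$
Call the left side $Q_i$ when $b=p=q=1$. Up to a constant,
$$
{\cal H}(h+\mu)=\sum_iQ_i+\sum_iw_in_i,\qquad w_i=-h_i-\mu-\epsilon.\tag{22}
$$
Take $\mu$ from Lemma 1. We treat $\mu\le0$. The other case follows by reversing all spins and applying the argument to $-h$.

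*Barriers.* Put $w=(W-\epsilon)/2>0$. Condition (19) is equivalent to $2-\epsilon+W>2\sqrt{1+W}$. We can therefore choose $0<\delta\le w/2$ such that $\bar v=2-\epsilon-\delta$ satisfies
$$
\bar v+W>2\sqrt{1+W}.
$$
Fix an integer $\ell\ge8/(w\delta)$. Set $v_i=\bar v-h_i$, so that $v_i\le v_*:=2+W$ and $v_i+\delta\le2+w_i$.

For an interval $J=[1,n]$, solve
$$
f_{i+1}=v_if_i-f_{i-1},\qquad f_0=f_1=1 .
$$
Call $J$ a *barrier of strength* $D$ if the following two conditions hold.

- The numbers $f_0,\dots,f_{n+1}$ are positive, and $D=f_{n+1}-f_n>0$.
- On the $\ell$ sites at each side of $J$, called its *walls*, $h_i\le-\epsilon-w$.

We show that a barrier of large strength $D$ contains a bond with $\langle K_i\rangle\le C/D$.

Let ${\cal H}_J$ collect the terms of (22) supported in $J$, and let ${\cal H}_{\rm out}$ be the remainder, with ground energy $E_{\rm out}$. In a ground state of ${\cal H}_{\rm out}$, replace the walls and $J$ by the all-up state. This removes nonnegative terms and costs at most $2$ on each cut bond. Hence $w\sum_{\rm walls}\langle n_i\rangle\le4$ in that ground state.

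Choose the site of least $\langle n_i\rangle$ in each wall, and polarize only the sites strictly between these two. The resulting trial state shows that the ground energy $E$ of (22) satisfies
$$
E\le E_{\rm out}+\frac4{w\ell}\le E_{\rm out}+\frac\delta2.\tag{23}
$$

Next we construct an exponential weight, following Agmon's method [18]. Let $u$ solve the same recursion with $u_n=u_{n+1}=1$. The Wronskian is $f_{i+1}u_i-f_iu_{i+1}=D$. Thus $u>0$, and $A_i=\frac12\ln(f_i/u_i)$ is increasing. Define
$$
p_i=\frac12\left(\frac{f_{i+1}}{f_i}+\frac{u_{i+1}}{u_i}\right),\qquad q_i=\frac12\left(\frac{f_i}{f_{i+1}}+\frac{u_i}{u_{i+1}}\right).
$$
These satisfy
$$
p_iq_i=\cosh^2(A_{i+1}-A_i),\qquad p_i+q_{i-1}=v_i,\qquad q_0\ge1,\qquad p_n\ge1.\tag{24}
$$

Put $a_i=\min(A_i-A_1,A_n-A_i)$ and $F=\exp\sum_Ja_in_i$. Since $a_1=a_n=0$, the operator $F$ commutes with ${\cal H}_{\rm out}$. In the Hermitian part of $F{\cal H}_JF^{-1}$, each $K_i$ is multiplied by $\cosh(a_{i+1}-a_i)\le\sqrt{p_iq_i}$. By (21) and (24), that Hermitian part is at least $\delta\sum_Jn_i$.

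Take the expectation of $F({\cal H}_{\rm out}+{\cal H}_J)F^{-1}$ in its eigenvector $F\psi$, where $\psi$ is the sector ground state. With (23), this shows that the mean of $\sum_Jn_i$ in $F\psi$ is at most $1/2$. At least half of $\|F\psi\|^2$ therefore comes from configurations with $\sum_Jn_i=0$, on which $F=1$. Hence
$$
\|F\psi\|^2\le2,\qquad\langle n_i\rangle\le4e^{-2a_i}.
$$

The recursion gives $f_n\ge D/v_*$. It also gives $u_1\ge D/v_*$, because $u_0-u_1=D$. So $A_n-A_1\ge\ln(D/v_*)$, while each increment of $A$ in $J$ is at most $\ln v_*$. Both ends of some bond thus have $e^{2a_i}\ge D/v_*^3$. On this bond,
$$
\langle K_i\rangle\le\langle n_i+n_{i+1}\rangle\le C/D .
$$

*Strong barriers are frequent.* Put
$$
\vartheta=\frac{\bar v+W}{2(1+W)}\in(0,1),\qquad\Lambda=\frac{(\bar v+W)^2}{4(1+W)}>1 .
$$
Let $G_i=(f_i-\vartheta f_{i-1})_+$, and set $G$ to zero permanently once it vanishes. While $G$ is positive, so is $f$.

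For every real $x$, restricting the average to the event $-h_i>W(1-2\vartheta)$ gives
$$
[(x-h_i)_+]_{\rm av}\ge\vartheta x+W\vartheta(1-\vartheta).
$$
Take $x=\bar v-\vartheta-f_{i-1}/f_i$. When $G_i>0$, the conditional mean of $G_{i+1}$ is at least $\Lambda f_i-\vartheta f_{i-1}\ge\Lambda G_i$. Thus $\Lambda^{-i}G_i$ is a submartingale.

For large $R$, let $n$ be the first index with $G_n>0$ and $f_n\ge R$. Then $G_n\le v_*R$ and $n-1\ge\ln R/\ln v_*$. Optional stopping at $\min(n,N)$ gives
$$
1-\vartheta\le v_*R^{1-\ln\Lambda/\ln v_*}\,{\rm Prob}(n\le N)+R\Lambda^{1-N}.
$$
With $N=\lceil C\ln R\rceil$, we get ${\rm Prob}(n\le N)\ge cR^{-1+2\eta}$ for some $0<\eta<1/2$.

With a further fixed probability, $h_i\le-\epsilon-w$ at the site $n$ and on both walls. As $f_n>f_{n-1}$, we then have a barrier of strength at least $wR/2$.

Choose $R=L^{1+\eta}$. The ring contains at least $cL/\ln L$ disjoint blocks, and each independently contains such a barrier with probability at least $cL^{-1+\eta}$. Outside an event of probability $2\exp(-cL^\eta/\ln L)$, barriers therefore exist for both $h$ and $-h$. Then (20) gives $\rho_{\rm s}\le CL^{-\eta}$ in every sector. On the exceptional event, $\rho_{\rm s}\le\sqrt2L$. ∎

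## 4 Summary and discussions

We compare the results with the estimates of [3].

| Quantity | Estimate in [3] | Present result |
|---|---|---|
| Critical randomness of the transverse string order, $\lambda=1$ | $0.49\pm0.15$ | $0$; the same for all $-1<\lambda\le1$ |
| Finite-size-scaling exponent $\nu$, $\lambda=1$ | $3.4\pm2.2$ | $2$ |
| Scaling function of $U$ | numerical collapse | Eq. (18), given clean string order |
| Critical randomness of the stiffness, $\lambda=-1$ | $-0.13\pm0.10$ | $0$ |

The transverse string does not detect the end of the Haldane phase. It decays on the scale $1/(2\chi_L\Delta^2)$, while the longitudinal string is unchanged on that scale. A crossing of Binder curves on short rings therefore cannot be extrapolated to a transition of the transverse order at positive $\Delta$.

Several questions remain open. The exact coefficient in $\xi$ is proved for bounded $L\Delta^2$. On longer scales we have only the upper bound (4).

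We have not located the loss of the gap or of the longitudinal string order. The usual rare-region argument [19] suggests that the gap closes no later than $\sqrt3\Delta\approx0.41$, the value of the clean gap. We have not proved this.

Condition (19) is sharp at $\lambda=-1$. Elsewhere it is only an upper bound on the $XY$ region. It gives $\Delta_{\rm c}\le\sqrt3$ at $\lambda=-1/2$ and $\Delta_{\rm c}\le2.79$ at $\lambda=0$, above the numerical estimates near $0.85$. The universality class of that transition is not addressed here.

## Appendix A Details of the supporting lemmas

Lemmas 1 and 2 belong to the theory of zero-free polynomials [13,20,21]. Their proofs are included to fix the precise versions that we need.

A real quadratic form with nonnegative coefficients and exactly one positive eigenvalue has no zero when all variables lie in the open right half-plane [20]. This applies to
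$$
a(\zeta_1\zeta_2+\zeta_3\zeta_4)+b(\zeta_1\zeta_3+\zeta_2\zeta_4)+c(\zeta_1\zeta_4+\zeta_2\zeta_3)\tag{25}
$$
whenever $a,b,c>0$ obey the three weak triangle inequalities. Indeed, its eigenvalues are proportional to $a+b+c$, $a-b-c$, $b-a-c$ and $c-a-b$. By homogeneity, the same holds in the upper half-plane.

**Proof of Lemma 1.** Rotate the odd spins by $\pi$ about $z$, and split each spin into two spins $1/2$. Identify a basis state with the product of the variables $z_\alpha$ of its down spins.

A polynomial is *stable* if it has no zero with all ${\rm Im}\,z_\alpha>0$. By Borcea and Brändén [21], a linear map $G$ on multi-affine polynomials sends stable polynomials to stable ones, or to zero, if its symbol $G[\prod_\alpha(z_\alpha+w_\alpha)]$ is stable.

The symbol of $\exp t(s^xs'^x+s^ys'^y-\lambda s^zs'^z)$ has the form (25), with weights
$$
e^{-t\lambda/4},\qquad e^{t\lambda/4}\sinh(t/2),\qquad e^{t\lambda/4}\cosh(t/2).
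$$
These obey the triangle inequalities for $|\lambda|\le1$. The field terms only rescale variables by positive numbers. By Trotter's formula and Hurwitz's theorem, $e^{-\beta{\cal H}}\prod_\alpha(1+z_\alpha)$ is stable.

Set all variables equal to $z$. The polynomial $\sum_Nc_Nz^N$ so obtained has only real zeros. Here $c_N=\langle\phi_N,e^{-\beta{\cal H}}\phi_N\rangle$, and $\phi_N$ is the sum of all monomials of degree $N$. This is a positive vector in the spin-one sector of magnetization $L-N$, so it overlaps the ground state of that sector.

Newton's inequality gives $c_N^2\ge c_{N-1}c_{N+1}$. Letting $\beta\to\infty$ shows that the sector energies are convex in $N$. Each sector is therefore minimizing for some $\mu$.

If $|\mu|>W+4$, then (22), or its spin-reversed form, shows that only a fully polarized state is minimizing. For the two polarized sectors we may take $\mu=\pm(W+4)$. ∎

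**Proof of Lemma 2.** Rotate the odd spins by $\pi$ about $y$, so that all fields have the same sign. Split the spins as above and apply Trotter's formula.

The trace is built from two kinds of two-spin factors: the exchange factors, and the projections onto spin one. Attach a variable to each of the four indices of such a factor. Up to a constant and a relabeling, its generating polynomial is
$$
(1+z_1z_2)(1+z_3z_4)+b(1+z_2z_3)(1+z_4z_1),\qquad b>0 .
$$
Substitute $z_k=(-1)^k(\zeta_k-1)/(\zeta_k+1)$. Apart from a nonzero factor, the result is (25) with weights $b$, $1+b$ and $1$. The polynomial thus has no zero in the open unit polydisc.

Matching indices in the trace is Asano contraction [13]. It replaces $A+Bz+Cz'+Dzz'$ by $A+Dz$, and it preserves the absence of zeros in the polydisc. One independent variable remains for each spin between successive factors, so the field may depend on time.

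Hurwitz's theorem handles vanishing fields and the Trotter limit; the limit is not identically zero because $Z(0)>0$. This excludes zeros in one open half-plane. Spin reversal excludes them in the other. ∎

**Proof of Lemma 3.** The $n$ times leave an empty arc of length at least $\beta/n$. In every moment, replace the propagator across this arc by the projection on $\psi_0$. The error is $O(3^Le^{-\gamma\beta/n})$, which proves the first assertion.

Suppose the points are split into two nonempty groups such that every moment factorizes up to an error $\varepsilon$. The moment–cumulant formula then bounds the connected function by $C\varepsilon$.

Let $D_t$ and $D_x$ be the temporal and spatial diameters. Splitting at the largest time interval gives $\varepsilon\le e^{-\gamma D_t/n}$. This suffices unless $D_x\ge C_1(1+D_t)$, with $C_1$ a large constant.

In that case, split the points into two groups at spatial distance at least $D_x/n$. Multiply all time differences by a complex number $z$, and let $d(z)$ be the factorization error of a given moment. It is analytic for ${\rm Re}\,z>0$, continuous up to the imaginary axis, and bounded by $2$.

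For $z\in[-{\rm i},{\rm i}]$, the operators evolve in real time for at most $D_t$. By locality they may be truncated to within distance $D_x/(3n)$ of their sites, with error $Ce^{-cD_x}$. The two groups then commute, and clustering gives $|d(z)|\le Ce^{-cD_x}$.

This segment has harmonic measure $1/2$ as seen from $z=1$. The two-constants theorem yields $|d(1)|\le Ce^{-cD_x/2}$, which completes the proof. ∎
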